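\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\bT}{\mathbb T}
\newcommand{\bS}{\mathbf S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\se}{\mathrm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Prescribing the Spectral Edge of Regular Graphs by Switchings}
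\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dong and McKenzie, conjectured by Alon and Wei, that for $d\geq3$ every vector $(\mu_1,\dots,\mu_k)$ with
\[
d=\mu_1\geq\dots\geq\mu_k\geq2\sqrt{d-1}
\]
is a limit of the top $k$ eigenvalues of $d$-regular graphs. Write the nontrivial eigenvalues above $2\sqrt{d-1}$ as $2\sqrt{d-1}\cosh s$. We show that in any regular graph of logarithmic girth, random switchings decrease all the parameters $s$ at the same speed. Alternating switchings with disjoint unions then gives the theorem. The proof uses neither Friedman's theorem nor any other existence result for expanders.
\end{abstract}

\section{Introduction}

Let $\lambda_1(\cG)\geq\dots\geq\lambda_N(\cG)$ be the adjacency eigenvalues of an $N$-vertex graph $\cG$. When $\cG$ is $d$-regular, there are two classical constraints on the top of this list. The first is that $\lambda_1(\cG)=d$. The second is the generalized Alon--Boppana bound \cite{Cio06,Nil04}: for fixed $d$ and $j$,
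\begin{equation}\label{eq:AB}
\lambda_j(\cG)\geq2\sqrt{d-1}-o_N(1).
\end{equation}

\begin{question}
Are these the only constraints on the top $k$ eigenvalues that survive as $N\to\infty$?
\end{question}

Alon and Wei \cite{AW} conjectured that they are. They proved this for $k=2$, and for general $k$ they realized all targets that are at least $2\sqrt{d-1}+(d-1)^{-1/2}$. Dong and McKenzie settled the conjecture.

\begin{thm}[\cite{DM}]\label{thm:main}
Let $d\geq3$, $k\geq2$ and $d=\mu_1\geq\dots\geq\mu_k\geq2\sqrt{d-1}$. Then there are finite simple $d$-regular graphs $\cG_1,\cG_2,\dots$, of orders tending to infinity, with $\lambda_j(\cG_i)\to\mu_j$ as $i\to\infty$ for each $1\leq j\leq k$.
\end{thm}

Their proof builds one gadget for each $\mu_j$ by percolating a random regular graph and attaching trees, and then implants the gadgets in a near-Ramanujan graph with a patching lemma from \cite{AW}. The difficulty is to show that a gadget has only one large eigenvalue. For this they combine a nonbacktracking trace estimate with an extension of the local law of Huang and Yau \cite{HY}.

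The purpose of this paper is to give a simpler proof. Put $\rho:=2\sqrt{d-1}$ and define the \emph{height} of a real number $x$ by
\[
h(x):=\arccosh\big(\max\{x/\rho,1\}\big).
\]
Thus $\rho\cosh s$ has height $s$ for $s\geq0$, and numbers below $\rho$ have height $0$. Write $h_j(\cG):=h(\lambda_j(\cG))$, and call the heights with $j\geq2$ \emph{nontrivial}. We deduce Theorem~\ref{thm:main} from the fact that all nontrivial heights can be lowered by a common amount.

\begin{thm}\label{thm:flow}
Fix $d\geq3$, $0<c\leq1/(2\log d)$ and $t\geq0$. For every $d$-regular graph $\cG$ on $N$ vertices with girth at least $c\log N$, there is a $d$-regular graph $\cG^t$ on the same vertices, also with girth at least $c\log N$, such that
\[
h_j(\cG^t)=\max\{h_j(\cG)-t,\,0\}+o_N(1)\qquad\text{for all }2\leq j\leq N.
\]
The error is uniform in $\cG$ and $j$.
\end{thm}

Nothing is assumed about the spectrum of $\cG$, which may even be disconnected. The construction for Theorem~\ref{thm:main} is then as follows.
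\begin{enumerate}
\item Take any $d$-regular graph of logarithmic girth and lower its nontrivial heights to $o_N(1)$. Call the result $\cR$.
\item Add a disjoint copy of $\cR$. This creates one new nontrivial height equal to $h(d)$.
\item Lower the nontrivial heights by the gap between two consecutive target heights.
\end{enumerate}
The last two steps are carried out $k-1$ times. The graphs obtained have logarithmic girth.

\subsection{Proof techniques}

We prove Theorem~\ref{thm:flow} in rounds. A round switches about a fraction $\delta\asymp1/\log N$ of the edges, chosen at random and far apart, and lowers each nontrivial height above a fixed $\epsilon>0$ by $\delta+o(\delta)$. To analyze it, we cut the spectrum slightly above $\rho$ and use the girth on both sides of the cut.

Above the cut, eigenvectors are delocalized. A matrix Chernoff bound therefore shows that the switched edges are a representative sample for all vectors in their span at once. Below the cut, the Green's function is approximated by a polynomial of low degree, so on the switched edges it is close to that of the tree. A Schur complement combines these two facts and gives the displacement of the eigenvalues. The only hypothesis of a round is the girth bound, and the round preserves it, so we can iterate.

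The outside results we use are \eqref{eq:AB}, the existence of regular graphs of logarithmic girth, the norm of the regular tree, the Golden--Thompson inequality and Weierstrass approximation.

\subsection{Related work}

Girth-preserving switchings were already combined with delocalization by Alon and Wei for $k=2$. They start from a near-Ramanujan graph given by Friedman's theorem \cite{Fri}, show that one switching barely moves $\lambda_2$, and use an intermediate value argument. Delocalization from girth goes back to \cite{Kah,BL}, and Alon \cite{Alo} used it to control many well separated modifications of a graph. The height is a natural coordinate in view of \cite{DM}, where percolation with parameter $p$ produces the eigenvalue $p(d-1)+1/p$, of height $h(d)-\log(1/p)$. Comparison with the tree Green's function under switchings is central to \cite{BHY,HY}.

The closest precedent for a single round is the last stage of OpenAI's construction of Ramanujan graphs \cite{OAI}. That stage also eliminates the bulk by a Schur complement, compares the bulk Green's function on an edge with that of the tree, and moves the remaining eigenvalues with a batch of switchings, whose fluctuations are controlled by delocalization. It is applied to a graph whose spectral excess is already polynomially small, and its local inputs come from three earlier stages. Here we work at constant distance from $\rho$, where the inputs follow from girth alone, and we determine the displacement from both sides and iterate it.

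Outliers of a degree regular block model are located in \cite{block}, by way of strong convergence and the polynomial method. Our scheme of adding one component at a time resembles Soules' construction of nonnegative matrices with a given spectrum \cite{Sou}. Sampling a delocalized subspace by matrix concentration is familiar from \cite{Rud,SS}.

\section{Preliminaries}

\noindent\textbf{Notation.}
Throughout, $d\geq3$ is fixed, $q:=d-1$ and $\rho=2\sqrt q$. Graphs are simple, and finite except for the $d$-regular tree $\bT$. We write $A_\cG$ for the adjacency operator, $e_v$ for a coordinate vector and $\one$ for the all-ones vector. If $\cG$ is $d$-regular, connected or not, the eigenvalues of $A_\cG$ on $\one^\perp$ are $\lambda_2,\dots,\lambda_N$, and a ball of radius $r$ has at most $d^{r+1}$ vertices. Matrix norms and matrix error terms refer to the operator norm, $\preceq$ is the semidefinite order, and a scalar may stand for that multiple of the identity.

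\subsection{Girth and eigenvector delocalization}

\begin{lemma}[Erd\H{o}s--Sachs \cite{ES}]\label{lem:ES}
For every $g\geq3$ there is a $d$-regular graph with girth at least $g$ and at most $4d^g$ vertices.
\end{lemma}

Recall that $\|A_\bT\|=\rho$. If $\lambda=\theta+q/\theta$ with $\theta>\sqrt q$, then
\begin{equation}\label{eq:tree}
\big((\lambda-A_\bT)^{-1}\big)_{ov}=\frac{\theta^{1-\dist(o,v)}}{\theta^2-1},
\end{equation}
since the right side is square summable in $v$ and is sent to $e_o$ by $\lambda-A_\bT$.

\begin{lemma}\label{lem:local}
Let $A$ be the adjacency matrix of a $d$-regular graph of girth at least $g\geq3$.
\begin{enumerate}
\item If $p$ is a polynomial of degree at most $g-2$, then the $2\times2$ submatrix of $p(A)$ on the ends of any edge equals that of $p(A_\bT)$ on the ends of an edge of $\bT$.
\item If $\tau>\rho$ and $\Pi$ is the orthogonal projection onto a span of eigenvectors of $A$ with eigenvalues above $\tau$, then $\|\Pi e_v\|^2\leq(\rho/\tau)^{g-2}$ for every vertex $v$.
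\end{enumerate}
\end{lemma}

\begin{proof}
A closed walk of length less than $g$ traces out a tree, so it lifts to a closed walk in the universal cover $\bT$. This gives the first claim, since a walk between adjacent vertices is closed by one more step. For the second, let $\ell\in\{g-2,g-1\}$ be even. Then
$\tau^\ell\|\Pi e_v\|^2\leq(A^\ell)_{vv}=(A_\bT^\ell)_{oo}\leq\rho^\ell$.
\end{proof}

\subsection{Switchings}

\begin{dfn}
A \emph{switching} is a tuple $S=(u,v,u',v')$ in which $(u,v)$ and $(u',v')$ are oriented edges. To \emph{perform} $S$ is to replace the edges $uv,u'v'$ by $uv',u'v$. We associate with $S$ the vectors
\[
x_S^\pm:=\tfrac12\big((e_u\pm e_v)-(e_{u'}\pm e_{v'})\big)\in\one^\perp.
\]
\end{dfn}

We only perform switchings whose two edges are at distance at least $2$. The graph then stays simple and $d$-regular, the vectors $x_S^+,x_S^-$ are orthonormal, and the adjacency matrix changes by
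\begin{equation}\label{eq:change}
-2x_S^+(x_S^+)^\top+2x_S^-(x_S^-)^\top.
\end{equation}
The next observation appears in \cite[Section 2.1]{AW}.

\begin{lemma}\label{lem:girth}
If a graph has girth at least $g\geq3$, then so does the graph obtained by performing a switching whose two edges are at distance at least $g$.
\end{lemma}

\begin{proof}
A cycle through a new edge contains a path of the old graph that avoids the edges $uv,u'v'$ and joins two distinct vertices among $u,v,u',v'$. This path either connects the two old edges or forms a cycle with one of them. In both cases it has length at least $g-1$.
\end{proof}

\subsection{Inertia and matrix concentration}

Let $\pos(M)$ be the number of positive eigenvalues of a real symmetric matrix $M$. If $D$ is invertible, block elimination and Sylvester's law of inertia give
\begin{equation}\label{eq:inertia}
\pos\begin{pmatrix}M&Z\\Z^\top&D\end{pmatrix}=\pos(D)+\pos(M-ZD^{-1}Z^\top).
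\end{equation}

We also need a standard matrix Chernoff bound. Its proof, by the method of Ahlswede and Winter \cite{AhW}, is recalled in Appendix~\ref{app}; see \cite{Tro} for sharper results. Here $\E_{i-1}$ denotes expectation conditional on the first $i-1$ steps.

\begin{lemma}\label{lem:chernoff}
Let $0<L\leq1$, and let $X_1,\dots,X_m$ be an adapted sequence of symmetric $N\times N$ matrices with $0\preceq X_i\preceq L$ and $\E_{i-1}X_i\preceq1/m$. Then for every $\alpha>0$,
\[
\PP\Big(\Big\|\sum_{i=1}^m(X_i-\E_{i-1}X_i)\Big\|\geq\alpha\Big)\leq2\se N\exp(-\alpha/\sqrt L).
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

In this section we state two propositions describing one round, and deduce both theorems from them.

\begin{dfn}[Setting of a round]\label{def:round}
Fix $0<c\leq1/(2\log d)$ and $0<\epsilon<h(d)$. For large $N$, set
\[
g:=\lceil c\log N\rceil,\quad r:=\lfloor\log\log\log N\rfloor,\quad m:=\Big\lfloor\frac N{\log N}\Big\rfloor,\quad\delta:=\frac{4m}{dN},\quad\tau:=\rho\cosh\frac\epsilon2.
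\]
Let $\cG$ be a $d$-regular graph on $N$ vertices with girth at least $g$, and let $A:=A_\cG$. Let $W$ be the span of the eigenvectors of $A$ in $\one^\perp$ with eigenvalues above $\tau$, and let $\Pi$ be the orthogonal projection onto $W$.
\end{dfn}

All asymptotic notation concerning a round is for $N\to\infty$, with rates and constants that depend only on $d,c,\epsilon$. In particular it is uniform in $\cG$. The parameters satisfy
\[
r\to\infty,\qquad r\leq g-2,\qquad\delta d^r=o(1),\qquad d^g=O(\sqrt N).
\]

The first proposition, proved in Section~\ref{sec:sample}, selects the switchings.

\begin{prop}\label{prop:sample}
For large $N$ there is a set $\bS$ of switchings of $\cG$ such that:
\begin{enumerate}
\item the $2|\bS|$ edges involved are at pairwise distance more than $r$ in $\cG$;
\item the graph $\tG$ obtained by performing all of them has girth at least $g$;
\item for both signs, uniformly over unit vectors $f\in W$,
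\begin{equation}\label{eq:sample}
\sum_{S\in\bS}\langle x_S^\pm,f\rangle^2=\frac\delta4\langle f,(d\pm A)f\rangle+o(\delta).
\end{equation}
\end{enumerate}
\end{prop}

The second, proved in Section~\ref{sec:green}, is deterministic and computes their effect. For a graph $\cH$, let $n_\cH(s):=|\{j\geq2:h_j(\cH)>s\}|$.

\begin{prop}\label{prop:step}
There is a positive $\eta=o(1)$ such that the graph $\tG$ of Proposition~\ref{prop:sample} satisfies
\[
n_\cG\big(s+(1+\eta)\delta\big)\leq n_{\tG}(s)\leq n_\cG\big(s+(1-\eta)\delta\big)\qquad\text{for all }s\geq\epsilon.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The graph $\tG$ again satisfies Definition~\ref{def:round}, with the same parameters. We may therefore carry out $T:=\lfloor t/\delta\rfloor$ rounds, all with the same $\eta$. Call the result $\cG^t$ and put $t_\pm:=T(1\pm\eta)\delta=t+o(1)$. Iterating Proposition~\ref{prop:step} gives
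\[
n_\cG(s+t_+)\leq n_{\cG^t}(s)\leq n_\cG(s+t_-)\qquad\text{for all }s\geq\epsilon.
\]
For $j\geq2$ we have $h_j(\cH)>s$ exactly when $n_\cH(s)\geq j-1$. Hence
\[
h_j(\cG)\leq\max\{h_j(\cG^t),\epsilon\}+t_+,\qquad h_j(\cG^t)\leq\max\{h_j(\cG)-t_-,\epsilon\}.
\]
So $h_j(\cG^t)$ is within $2\epsilon$ of $\max\{h_j(\cG)-t,0\}$ once $N\geq N_0(d,c,t,\epsilon)$. Letting $\epsilon$ tend to $0$ sufficiently slowly with $N$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:ES} gives, for infinitely many $N$, a $d$-regular graph on $N$ vertices with girth $\Omega(\log N)$. Applying Theorem~\ref{thm:flow} with $t=h(d)$, we obtain such a graph $\cR$ whose nontrivial heights are all $o(1)$.

Let $a_j:=h(\mu_j)$, so that $h(d)=a_1\geq\dots\geq a_k\geq0$. Define
\[
\cH_k:=\cR,\qquad\cH_{\ell-1}:=(\cH_\ell\sqcup\cR)^{a_{\ell-1}-a_\ell}\quad\text{for }\ell=k,\dots,2.
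\]
Each of these graphs has at most $kN$ vertices and girth $\Omega(\log N)$, so Theorem~\ref{thm:flow} applies at each of the $k-1$ stages with a suitable constant $c$.

We claim that, up to $o(1)$, the nontrivial heights of $\cH_\ell$ are
\begin{equation}\label{eq:list}
h(d)-a_\ell+a_j\qquad(j=\ell+1,\dots,k),
\end{equation}
followed by zeros. This holds for $\ell=k$. Taking the union with $\cR$ adds heights that are $o(1)$, and one more eigenvalue $d$, which extends \eqref{eq:list} to $j=\ell$. Lowering by $a_{\ell-1}-a_\ell$ turns the extended list into $h(d)-a_{\ell-1}+a_j$ for $j=\ell,\dots,k$, as these numbers are nonnegative. This is the claim for $\ell-1$.

For $\ell=1$ the claim says that $h_j(\cH_1)\to a_j$, that is, $\max\{\lambda_j(\cH_1),\rho\}\to\mu_j$, for $2\leq j\leq k$. By \eqref{eq:AB}, $\lambda_j(\cH_1)\to\mu_j$. Finally, $\lambda_1(\cH_1)=d=\mu_1$.
\end{proof}

\section{Choice of the switchings}\label{sec:sample}

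\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Let $S_1,\dots,S_m$ be independent switchings, each made of two independent uniformly random oriented edges of $\cG$. Examine them in order. We \emph{accept} $S_i=(u,v,u',v')$, and perform it, if
\begin{itemize}
\item its four vertices are at distance more than $r$ in $\cG$ from all vertices of $S_1,\dots,S_{i-1}$, and
\item $\{u,v\}$ and $\{u',v'\}$ are at distance at least $g$, both in $\cG$ and in the current graph.
\end{itemize}
The first condition ensures that both edges are still present. Let $\chi_i$ be the indicator of acceptance and let $\bS$ be the set of accepted switchings. Property 1 holds by construction, and property 2 by Lemma~\ref{lem:girth}. We show that property 3 holds with high probability.

\medskip\noindent\emph{The mean.}
Let $f\in W$ be a unit vector. Since $f\perp\one$, the variables $f(u)\pm f(v)$ and $f(u')\pm f(v')$ are centered. They are also independent and identically distributed, so
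\begin{equation}\label{eq:mean}
\E_{i-1}\langle x_{S_i}^\pm,f\rangle^2=\frac12\E\big(f(u)\pm f(v)\big)^2=\frac1{dN}\langle f,(d\pm A)f\rangle.
\end{equation}

\noindent\emph{The rejected switchings.}
Let $B_i$ be the set of vertices within distance $r+1$ in $\cG$ of a vertex of $S_i$, and let $U_i:=B_1\cup\dots\cup B_i$. Then $|B_i|\leq4d^{r+2}$, so $|U_m|=o(N)$. Condition on $S_1,\dots,S_{i-1}$ and on $(u,v)$, and suppose that $u\notin U_{i-1}$. Then $S_i$ can be rejected only if $u'$ or $v'$ lies in $U_{i-1}$ or in one of four balls of radius $g-1$. This has probability at most $2(|U_{i-1}|+4d^g)/N=o(1)$.

By Cauchy--Schwarz, $\langle x_{S_i}^\pm,f\rangle^2\leq f(u)^2+f(v)^2+f(u')^2+f(v')^2$. The acceptance rule is unchanged by reversing an edge or exchanging the two edges. Therefore
\begin{equation}\label{eq:reject}
\E_{i-1}\big[(1-\chi_i)\langle x_{S_i}^\pm,f\rangle^2\big]\leq4\,\E_{i-1}\big[(1-\chi_i)f(u)^2\big]\leq\frac4N\Big(\sum_{w\in U_{i-1}}f(w)^2+o(1)\Big).
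\end{equation}

\noindent\emph{Concentration.}
Consider the three sequences of positive semidefinite matrices
\[
X_i^\pm:=\chi_i\,\Pi x_{S_i}^\pm(x_{S_i}^\pm)^\top\Pi,\qquad X_i^0:=\sum_{w\in B_i}\Pi e_we_w^\top\Pi.
\]
By Lemma~\ref{lem:local}, $\|\Pi e_w\|^2=O(N^{-\gamma})$ for all $w$, where $\gamma:=c\log(\tau/\rho)>0$. So for large $N$ all these matrices have norm at most $L:=N^{-\gamma/2}$. Also $\E_{i-1}X_i^\pm\preceq2/N$ by \eqref{eq:mean}, and $\E_{i-1}X_i^0\preceq4d^{r+2}/N$ because each vertex lies in $B_i$ with probability at most $4d^{r+2}/N$. Both bounds are below $1/m$ for large $N$. By Lemma~\ref{lem:chernoff}, with probability at least $1-6\se N\exp(-\delta^2N^{\gamma/4})=1-o(1)$,
\begin{equation}\label{eq:conc}
\Big\|\sum_{i=1}^m(X_i^\sigma-\E_{i-1}X_i^\sigma)\Big\|\leq\delta^2\qquad\text{for all }\sigma\in\{+,-,0\}.
\end{equation}

Fix such an outcome. The case $\sigma=0$ shows that every unit vector $f\in W$ satisfies
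\[
\sum_{w\in U_m}f(w)^2\leq\sum_{i=1}^m\langle f,X_i^0f\rangle\leq\frac{4md^{r+2}}N+\delta^2=o(1).
\]
Hence \eqref{eq:reject} is $o(1/N)$, uniformly in $i$ and $f$. Subtracting it from \eqref{eq:mean} and summing over $i$ gives
\[
\sum_{i=1}^m\langle f,(\E_{i-1}X_i^\pm)f\rangle=\frac\delta4\langle f,(d\pm A)f\rangle+o(\delta).
\]
The left side of \eqref{eq:sample} is $\sum_i\langle f,X_i^\pm f\rangle$, so the cases $\sigma=\pm$ of \eqref{eq:conc} finish the proof.
\end{proof}

\section{Green's function and the eigenvalue shift}\label{sec:green}

No height exceeds $h(d)$, so in proving Proposition~\ref{prop:step} we may assume that $\epsilon\leq s\leq h(d)$. All estimates below are uniform in such $s$. Put
\[
\theta:=\sqrt q\,\se^s\in(\sqrt q,q],\qquad\lambda:=\theta+q/\theta=\rho\cosh s.
\]
Note that $\lambda-\tau$ is bounded below by a positive constant.

Let $\nu:=|\bS|$, let $Z_\pm$ be the matrix with columns $x_S^\pm$ for $S\in\bS$, and let $Z:=(Z_+\ \ Z_-)$. The columns of $Z$ are orthonormal and lie in $\one^\perp$. We write $\diag(a,b)$ for the diagonal matrix with $\nu$ entries $a$ followed by $\nu$ entries $b$. In this notation, \eqref{eq:change} and \eqref{eq:sample} read
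\begin{gather}
A_{\tG}=A-ZD^{-1}Z^\top,\qquad D:=\diag(\tfrac12,-\tfrac12),\label{eq:update}\\
\Pi Z_\pm Z_\pm^\top\Pi=\frac\delta4(d\pm A)\Pi+o(\delta).\label{eq:frame}
\end{gather}
Adding the two cases of \eqref{eq:frame} gives $\|\Pi Z\|^2=O(\delta)$.

\subsection{Comparison with the tree}

Let $W'$ be the orthogonal complement of $W$ in $\one^\perp$. On $W'$ we have $A\preceq\tau<\lambda$. Define $G$ to be $(\lambda-A)^{-1}$ on $W'$ and zero on the orthogonal complement of $W'$.

\begin{lemma}\label{lem:green}
We have $Z^\top GZ=\diag\big(\frac1{\theta-1},\frac1{\theta+1}\big)+o(1)$.
\end{lemma}

\begin{proof}
The function $\phi(x):=1/(\lambda-\min\{x,\tau\})$ has Lipschitz constant $O(1)$. Its Bernstein polynomial $p$ of degree at most $r$ on $[-d,d]$ therefore satisfies $|p-\phi|=O(r^{-1/2})=o(1)$ on that interval. On $\one^\perp$ we have $G=\phi(A)-\Pi/(\lambda-\tau)$. Since $\|Z\|\leq1$ and $\|\Pi Z\|=o(1)$, it follows that
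\[
Z^\top GZ=Z^\top p(A)Z+o(1).
\]
The switched edges are more than $r$ apart, so the submatrix of $p(A)$ on their ends is block diagonal, with one $2\times2$ block for each edge. By Lemma~\ref{lem:local}, every block equals the block of $p(A_\bT)$ on an edge. As $\|A_\bT\|=\rho<\tau$, we have
\[
p(A_\bT)=\phi(A_\bT)+o(1)=(\lambda-A_\bT)^{-1}+o(1).
\]
By \eqref{eq:tree}, the common block is thus within $o(1)$ of
\[
\frac1{\theta^2-1}\begin{pmatrix}\theta&1\\1&\theta\end{pmatrix},
\]
which has eigenvectors $(1,\pm1)$ with eigenvalues $1/(\theta\mp1)$. The restriction of $x_S^\pm$ to each of its two edges is a multiple of $(1,\pm1)$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

\begin{proof}
We count in two ways the positive eigenvalues of
\[
M:=\begin{pmatrix}A-\lambda&Z\\Z^\top&D\end{pmatrix}\qquad\text{on }\one^\perp\oplus\RR^{2\nu}.
\]
Eliminating $D$ by \eqref{eq:inertia} and using \eqref{eq:update} gives $\pos(M)=\nu+n_{\tG}(s)$.

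Alternatively, first eliminate the block of $A-\lambda$ on $W'$, which is negative definite. This leaves
\[
\begin{pmatrix}A-\lambda&\Pi Z\\Z^\top\Pi&C\end{pmatrix}\qquad\text{on }W\oplus\RR^{2\nu},
\]
where, by Lemma~\ref{lem:green},
\[
C:=D+Z^\top GZ=\diag\Big(\frac{\theta+1}{2(\theta-1)},\,-\frac{\theta-1}{2(\theta+1)}\Big)+o(1).
\]
Since $\theta\geq\sqrt2$, for large $N$ the matrix $C$ has bounded inverse and $\pos(C)=\nu$. Eliminating $C$ and comparing the two counts, we obtain
\begin{equation}\label{eq:count}
n_{\tG}(s)=\pos(K),\qquad K:=A-\lambda-\Pi ZC^{-1}Z^\top\Pi\quad\text{on }W.
\end{equation}

It remains to compute $K$. Because $\|\Pi Z\|^2=O(\delta)$, the $o(1)$ error in $C^{-1}$ contributes $o(\delta)$. Hence \eqref{eq:frame} gives
\[
K=A-\lambda-\delta F(A)+o(\delta),\qquad F(x):=\frac12\Big(\frac{\theta-1}{\theta+1}(d+x)-\frac{\theta+1}{\theta-1}(d-x)\Big).
\]
The function $F$ is affine, with slope $b:=(\theta^2+1)/(\theta^2-1)\in(1,3]$. From $d\pm\lambda=(\theta\pm1)(q\pm\theta)/\theta$ we get
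\[
F(\lambda)=\frac{(\theta-1)(q+\theta)-(\theta+1)(q-\theta)}{2\theta}=\theta-\frac q\theta=\rho\sinh s.
\]
Thus $F(A)=\rho\sinh s+b(A-\lambda)$, and $K=(1-\delta b)(A-\lambda)-\delta\rho\sinh s+o(\delta)$. Dividing by the positive number $1-\delta b$ yields
\[
\frac K{1-\delta b}=A-\rho\cosh s-\delta\rho\sinh s+o(\delta)=A-\rho\cosh(s+\delta)+o(\delta).
\]
The derivative of $\cosh$ is at least $\sinh\epsilon$ on $[\epsilon,\infty)$. So there is a positive $\eta=o(1)$, independent of $s$ and $\cG$, such that on $W$,
\[
A-\rho\cosh\big(s+(1+\eta)\delta\big)\preceq\frac K{1-\delta b}\preceq A-\rho\cosh\big(s+(1-\eta)\delta\big).
\]
Both thresholds exceed $\tau$, so the two outer matrices have exactly $n_\cG(s+(1+\eta)\delta)$ and $n_\cG(s+(1-\eta)\delta)$ positive eigenvalues on $W$. Since $\pos$ is monotone in the semidefinite order, the proposition follows from \eqref{eq:count}.
\end{proof}

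\appendix
\section{Proof of Lemma~\ref{lem:chernoff}}\label{app}

Let $Y_i:=X_i-\E_{i-1}X_i$ and $\beta:=\pm L^{-1/2}$. Then $\|\beta Y_i\|\leq\sqrt L\leq1$ and
\[
\E_{i-1}Y_i^2\preceq\E_{i-1}X_i^2\preceq L\,\E_{i-1}X_i\preceq L/m.
\]
Since $\se^y\leq1+y+y^2$ for $|y|\leq1$, we get $\E_{i-1}\se^{\beta Y_i}\preceq1+1/m$. The Golden--Thompson inequality states that $\tr\se^{P+Q}\leq\tr(\se^P\se^Q)$ for symmetric $P,Q$. It gives
\[
\E\tr\se^{\beta(Y_1+\dots+Y_i)}\leq\E\tr\big(\se^{\beta(Y_1+\dots+Y_{i-1})}\,\E_{i-1}\se^{\beta Y_i}\big)\leq\Big(1+\frac1m\Big)\E\tr\se^{\beta(Y_1+\dots+Y_{i-1})}.
\]
By induction, $\E\tr\se^{\beta(Y_1+\dots+Y_m)}\leq\se N$. If $\|Y_1+\dots+Y_m\|\geq\alpha$, then this trace is at least $\exp(\alpha/\sqrt L)$ for one of the two signs of $\beta$. Markov's inequality completes the proof.\qed

\end{document}
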